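\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\s}{\sigma}
\newcommand{\dd}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\low}{\mathrm{low}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\rb}{\bar\rho}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
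\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[ILW and BO limits of stratified fluids]
{On the intermediate long wave and Benjamin-Ono limits of the continuously stratified Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q31, 35Q35, 76B55, 76B70}
\keywords{intermediate long wave equation; Benjamin-Ono equation; stratified Euler equations}

\begin{abstract}
We study long internal waves on a smooth pycnocline adjacent to a deep homogeneous layer, the setting in which the intermediate long wave equation (ILW) and the Benjamin-Ono equation (BO) were originally derived. We justify both equations from the two-dimensional inhomogeneous Euler equations on the full time scale of the approximation. Namely, every solution to ILW or BO with Schwartz data is followed, for times $T\eps^{-2}$ and with relative error $O(\eps)$, by Euler solutions of amplitude $\eps$ with well-prepared data. We use no surface tension, viscosity, diffusivity, or Boussinesq approximation. The proof splits the flow into a low frequency part, built by iteration, and a residual part, controlled by a weighted energy estimate.
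\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the Euler equations for an incompressible fluid of variable density on $\Omega=\R\times(0,H)$, $0<H\le\infty$:
\begin{equation}\label{Euler}
\rho(\dd_t\uu+\uu\cdot\nabla\uu)+\nabla p=-g\rho\,\mathbf e_z,\quad
\dd_t\rho+\uu\cdot\nabla\rho=0,\quad \dv\uu=0,\quad \uu\cdot\mathbf e_z|_{\dd\Omega}=0 .
\end{equation}
Here $z$ is the distance to a flat wall, which is the bottom if $g>0$ and a rigid lid if $g<0$. The density at rest $\rb\in C^\infty(\R)$ is positive, and we assume that
\begin{equation}\label{strat}
n:=-g\rb'\ge0,\qquad n\not\equiv0,\qquad \supp n\subset[h_0,h_1]\subset(0,\infty).
\end{equation}
Thus, a stably stratified layer (the pycnocline) separates two homogeneous layers. We set $\rho_\infty=\rb(h_1)$ and $L=h_0+h_1$.

The speed $c>0$ of the fastest long wave is given by
$c^2=\max\int_0^L nf^2\big/\int_0^L\rb(f')^2$, where the maximum is over $f\in H^1(0,L)\setminus\{0\}$ with $f(0)=0$. The nonnegative maximizer $\phi$ with $\int n\phi^2=1$, extended by a constant for $z\ge L$, satisfies
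\begin{equation}\label{mode}
(\rb\phi')'+c^{-2}n\phi=0,\qquad \phi(0)=0,\qquad \phi'(z)=0\ \text{ for }z\ge h_1 .
\end{equation}
Let $0<\dl\le\infty$ and $H=\dl/\eps$ with small $\eps>0$. Formal asymptotics predict waves of the form
\begin{equation}\label{ansatz}
\rho\approx\rb(z-\eps\alpha\phi),\qquad \uu\approx\eps(c\alpha\phi',0),\qquad
\alpha(t,x)=A\big(\eps^2t,\eps(x-ct)\big),
\end{equation}
where $A=A(\tau,X)$ solves
\begin{equation}\label{ILW}
\dd_\tau A+\mu A\dd_XA=\beta\Lambda_\dl\dd_XA,\qquad
\mu=\frac{3c^3}2\int_0^L\rb(\phi')^3dz,\qquad \beta=\frac{c^3}2\rho_\infty\phi(L)^2 .
\end{equation}
The operator $\Lambda_\dl$ has the symbol $\xi\coth(\dl\xi)$, and $\Lambda_\infty$ has the symbol $|\xi|$. Since $\phi'\ge0$, both $\mu$ and $\beta$ are positive. Up to scaling and a change of frame, \eqref{ILW} is the intermediate long wave equation (ILW) for $\dl<\infty$ and the Benjamin-Ono equation (BO) for $\dl=\infty$.

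These equations were first derived, formally, for continuously stratified fluids: BO by Benjamin, Davis-Acrivos, and Ono \cite{Ben67,DA,Ono}, and ILW by Joseph and Kubota-Ko-Dobbs \cite{Jos,KKD}. See the survey \cite{Saut}. The rigorous theory of the time-dependent problem has dealt instead with sharp interfaces. For two layers, ILW and BO models were derived in \cite{CGK,BLS}, in the sense of consistency in \cite{BLS}. Paulsen \cite{Pau} then obtained a full justification of BO for two layers with surface tension, which is needed there to suppress the Kelvin-Helmholtz instability \cite{Lan}. See also \cite{IRTW} for surface waves with constant vorticity.

For continuous stratification, steady solitary waves of BO type were constructed in \cite{Sun}. The Cauchy theory of Desjardins-Lannes-Saut \cite{DLS} and Fradin \cite{Fra} concerns strictly stratified fluids of finite depth and reaches at most the inverse of the amplitude, which is $\eps^{-1}$ here. The work \cite{BD} on the hydrostatic limit adds a diffusivity. On the other hand, \eqref{ILW} acts on the time scale $\eps^{-2}$. To our knowledge, neither the validity of \eqref{ansatz} nor the existence of such unsteady waves on this time scale was known.

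\medskip

Our goal is to prove both. We begin by rewriting \eqref{Euler}. Set $d=h_0/10$ and
\[
I_j=[h_0-jd,\,h_1+jd],\qquad S_j=\R\times I_j,\qquad S=\R\times(0,L),
\]
and fix a smooth function $\kappa(z)$ which equals $1$ on $I_5$ and is supported in $I_6$. Let $\nabla^\perp=(-\dd_z,\dd_x)$ and $J(f,q)=f_xq_z-f_zq_x$. We write
\[
\rho=\rb(z-\zeta),\qquad \uu=\nabla^\perp\Psi,\qquad \s=\curl(\rho\uu)=\dv(\rho\nabla\Psi).
\]
The pair $U=(\s,\zeta)$ determines the finite energy stream function $\Psi=\Psi(U)$ vanishing on $\dd\Omega$. We study the system
\begin{equation}\label{sys}
\begin{cases}
\dd_t\s+J(\kappa\Psi,\s)+J\big(\rho,gz-\frac12|\nabla\Psi|^2\big)=0,\\
\dd_t\zeta+J(\kappa\Psi,\zeta)=\kappa\,\dd_x\Psi
\end{cases}
\end{equation}
in the space $\ZZ$ of pairs in $H^2(\R^2)\times H^3(\R^2)$ supported in $S_6$. Without $\kappa$, this is Benjamin's formulation \cite{Ben86} of \eqref{Euler}. The cutoff does not affect $(\rho,\uu)$ as long as the vorticity stays near the pycnocline (Lemma \ref{LEM:LWP}).

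In their study of the shallow-water limit of ILW, Chapouto, Harrop-Griffiths, Li, and Oh \cite{CHLO} decomposed a solution into two parts. The low frequency part can be built by Picard iteration, uniformly in the small parameter, and carries the whole limit. The `low $\times$ high $\mapsto$ high' interaction, which defeats such an iteration, is confined to the residual part. Our decomposition of the solution to \eqref{sys} has a similar form:
\begin{equation}\label{split}
U=U^\low+U^\res .
\end{equation}
In our case, $U^\low$ is an approximate solution living at horizontal frequencies $O(\eps)$, rather than an exact solution to a truncated equation. Let $e=(c^{-1}n\phi,\kappa\phi)$.

\begin{theorem}\label{THM:1}
Assume \eqref{strat}. Let $0<\dl\le\infty$ and $T>0$, and let $A$ be the solution to \eqref{ILW} with real-valued Schwartz initial data. Then, there exist $\eps_0,C>0$ such that the following holds for $0<\eps\le\eps_0$, $H=\dl/\eps$, and $0\le t\le T\eps^{-2}$.

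\smallskip\noindent
{\rm(i)} There is a smooth pair $U^\low=(\s^\low,\zeta^\low)$, with $\s^\low$ supported in $S_1$, which solves \eqref{sys} up to an error $R$ and satisfies
\[
\|U^\low(t)-\eps\alpha(t)e\|_{\ZZ}\le C\eps^{3/2},\qquad \|R(t)\|_{\ZZ}\le C\eps^{29}.
\]

\smallskip\noindent
{\rm(ii)} Let $U_0=(\s_0,\zeta_0)\in\ZZ$ satisfy $\supp\s_0\subset S_1$ and $\|U_0-U^\low(0)\|_\ZZ\le\eps^{27}$. Then, the solution $U$ to \eqref{sys} with data $U_0$ exists on $[0,T\eps^{-2}]$ and $\|U^\res(t)\|_\ZZ\le C\eps^7$. The corresponding $(\rho,\uu)$ solves the Euler equations \eqref{Euler}, with $\rho-\rb$ and $\uu$ in $C([0,T\eps^{-2}];H^3(\Omega))$.

\smallskip\noindent
{\rm(iii)} These solutions satisfy
\begin{align*}
\|\rho-\rb(z-\eps\alpha\phi)\|_{L^\infty(\Omega)}+\|\uu-\eps(c\alpha\phi',0)\|_{L^\infty(\Omega)}&\le C\eps^2,\\
\|\rho-\rb(z-\eps\alpha\phi)\|_{L^2(S)}+\|\uu-\eps(c\alpha\phi',0)\|_{L^2(S)}&\le C\eps^{3/2}.
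\end{align*}
\end{theorem}

The wave itself has size $\eps$ in $L^\infty$ and $\eps^{1/2}$ in $L^2(S)$, so the relative error is $O(\eps)$. There is no smallness assumption on $A$ or $T$.

The main difficulty lies in the residual dynamics. The long wave carries a shear of size $\eps$, and its action on short waves makes the standard energy estimate fail at times $\eps^{-1}$. We use the fact that every disturbance is overtaken by the wave, except for long waves of the same mode, on which the shear acts weakly. This is expressed by a positivity property of the energy flux (Lemma \ref{LEM:flux}), which we exploit with a bounded increasing weight moving at speed $c$. Weights of this kind go back to Kato \cite{Kato}, Pego-Weinstein \cite{PW}, and Alinhac \cite{Ali}.

A second difficulty is that $n$ vanishes on most of the fluid domain. The energy is then degenerate, and our estimate of higher norms loses a fixed power of $\eps$. As in \cite{Gre}, we compensate with a very accurate approximate solution. An expansion in powers of $\eps$ would require, at each order, a decaying primitive of terms which have no reason to have mean zero. We use instead an iteration in which frequencies below $\eps^2$ are propagated and higher ones are integrated by parts in time (Lemma \ref{LEM:P}). Each step gains a factor $\eps^{1/2}$.

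\begin{remark}
The data in Theorem \ref{THM:1} are well prepared: $U^\low(0)$ differs from $\eps\alpha(0)e$ by corrections of relative size $\eps$, and only polynomially small perturbations of it are allowed. We did not optimize the exponent $27$. We do not treat the uncorrected data $\eps\alpha(0)e$, slower vertical modes, or three-dimensional perturbations.
\end{remark}

\begin{remark}
Equation \eqref{ILW} is globally well-posed in $L^2(\R)$; see \cite{IK} for BO and \cite{IS,CLOP} for ILW. Let $A$ be any such $L^2$-solution. Approximating $A(0)$ by Schwartz functions and using Theorem \ref{THM:1} with a diagonal argument, we obtain Euler solutions for which $\eps^{-1}(\rho-\rb)$, written in the variables $(\tau,X,z)$, converges to $-\rb'\phi A$ in $C([0,T];L^2(S))$ as $\eps\to0$.
\end{remark}

\section{Preliminaries}

\subsection{Notations}
Implicit constants may depend on $\rb$, $g$, $\dl$, $T$, and $A$, but not on $\eps$. We always take $\eps$ small; in particular, $H\ge L+1$. We set $D=-i\dd_x$, $\jb{X}=(1+X^2)^{1/2}$, and $\jb{f,q}_L=\int_\R f(x,L)q(x,L)dx$. For $p(x)=\int\widehat p(l)e^{ilx}dl$, we write $\|p\|_\cW=\|\widehat p\|_{L^1}$. Unless indicated otherwise, integrals and norms are over $S$.

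\subsection{On the stream function}
Let $\Lambda(k)=k\coth((H-L)k)$, with $\Lambda(k)=|k|$ if $H=\infty$, and let $\Gamma(k)=k\Lambda'(k)$. Uniformly in $H$ and $k\neq0$, we have
\begin{equation}\label{Lam}
0\le\Gamma\le\Lambda\le|k|+(H-L)^{-1},\qquad |\Lambda'|+|k\Lambda''|\les1 .
\end{equation}
On $Y=\{f\in H^1(S):f|_{z=0}=0\}$, define the symmetric forms
\[
\fa_\rho(f,q)=\int\rho\nabla f\cdot\nabla q+\rho_\infty\jb{\Lambda(D)f,q}_L,\qquad
\fd(f,q)=\int\rb f_xq_x+\frac{\rho_\infty}2\jb{\Gamma(D)f,q}_L,
\]
and set $\bar\fa=\fa_{\rb}$. By \eqref{Lam} and the Poincar\'e and trace inequalities, $\fa_\rho(f,f)\sim\|f\|_{H^1}^2$ whenever $\rho$ takes values in the range of $\rb$. Since $-\Lambda(D)$ is the Dirichlet-to-Neumann map of the layer $L<z<H$, the function $\Psi(U)$ is the solution in $Y$ to
\[
\fa_\rho(\Psi,q)=-\int\s q\qquad\text{for all }q\in Y,
\]
extended harmonically to $\Omega$.

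For $U,\widetilde U$ in a bounded subset of $\ZZ$, the difference $\psi=\Psi-\widetilde\Psi$ solves
$\dv(\rho\nabla\psi)=\s-\widetilde\s-\dv((\rho-\widetilde\rho)\nabla\widetilde\Psi)$. The Lax-Milgram bound and elliptic regularity on unit boxes, applied first with $\widetilde U=0$, give
\begin{equation}\label{ell}
\|\psi\|_{L^2(S)}+\|\nabla\psi\|_{H^{j+1}(\Omega)}\les\|\s-\widetilde\s\|_{H^j}+\|\zeta-\widetilde\zeta\|_{H^{j+1}},\qquad j=1,2,
\end{equation}
uniformly in $H$. We will also use the following identity, valid for any $\rho$ and $\Psi$:
\begin{equation}\label{curl}
\begin{split}
&\dd_t\s+J(\Psi,\s)+J\big(\rho,gz-\tfrac12|\nabla\Psi|^2\big)\\
&\quad=\curl\big(\rho(\dd_t\uu+\uu\cdot\nabla\uu)\big)+g\rho_x+\dv\big((\dd_t\rho+\uu\cdot\nabla\rho)\nabla\Psi\big).
\end{split}
\end{equation}

\begin{lemma}\label{LEM:LWP}
Given $U_0\in\ZZ$, there is a unique maximal solution $U\in C([0,T_*);\ZZ)$ to \eqref{sys}, and $\|U(t)\|_\ZZ$ is unbounded if $T_*<\infty$. If $\supp\s_0\subset S_1$ and $\|\zeta(t)\|_{L^\infty}\le d$ on $[0,T']$, then, on $[0,T']$, we have $\supp\s\subset S_4$ and $\supp\nabla\rho\subset S_1$, and $(\rho,\uu)$ solves \eqref{Euler}.
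\end{lemma}

\begin{proof}
The system has the form $\dd_tU+\uu_\kappa\cdot\nabla U=F(U)$, where $\uu_\kappa=\nabla^\perp(\kappa\Psi)$ is divergence-free, and both $\uu_\kappa$ and $F(U)$ are supported in $S_6$. By \eqref{ell}, on bounded subsets of $\ZZ$ the map $U\mapsto(\uu_\kappa,F(U))$ is bounded into $H^3\times\ZZ$ and Lipschitz from $H^1\times H^2$ into $H^2\times(H^1\times H^2)$. Hence, the usual iteration of linear transport equations is bounded in $\ZZ$ and contracts in $H^1\times H^2$, for a time depending only on $\|U_0\|_\ZZ$. Continuity in $\ZZ$ holds because the top derivatives of the limit solve transport equations with a Lipschitz velocity and a forcing in $L^\infty_tL^2$.

Next, $y=z-\zeta$ is transported by $\uu_\kappa$. A trajectory which is outside $S_4$ at some time has $y\notin I_3$. It thus starts outside $S_1$, and $\nabla\rho=0$ along it, so that $\s=0$ along it. Therefore, $\kappa$ can be dropped from the equations for $\s$ and $\rho$. By \eqref{curl}, the field $\rho(\dd_t\uu+\uu\cdot\nabla\uu)+g\rho\mathbf e_z$ is curl-free in $\Omega$ and hence is a gradient.
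\end{proof}

\begin{lemma}\label{LEM:comm}
Let $p=p(x)$ be smooth and bounded. As operators on $L^2(\R)$, we have
\begin{gather}
\|[p,\Lambda(D)]\|+\|[p,\Gamma(D)]\|\les\|p_x\|_\cW,\label{comm1}\\
\|\dd_x[p,\Lambda(D)]+\Gamma(D)p_x\|\les\|p_{xx}\|_\cW .\label{comm2}
\end{gather}
In particular, if $\mathfrak e$ denotes $\fa_\rho$ or $\fd$, then
\begin{equation}\label{comm3}
|\mathfrak e(pf,q)-\mathfrak e(f,pq)|\les\|p_x\|_\cW\|f\|_{H^1}\|q\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
Writing $p(x)=p(0)+\int\widehat{p_x}(l)\frac{e^{ilx}-1}{il}dl$, we obtain
\[
[\Lambda(D),p]=\int\widehat{p_x}(l)\,\frac{\Lambda(D)-\Lambda(D-l)}{il}\,e^{ilx}\,dl,
\]
and likewise for $\Gamma$. Both symbols are Lipschitz by \eqref{Lam}, which gives \eqref{comm1} and \eqref{comm3}. For \eqref{comm2}, it suffices to check that
$|k\,l^{-1}(\Lambda(k)-\Lambda(k-l))-\Gamma(k)|\les|l|$. If $|l|\ge|k|/2$, both terms are $O(|k|)$. Otherwise, we use $|k\Lambda''|\les1$.
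\end{proof}

\subsection{On the vertical modes}
Given $f\in Y$, set $f^\perp=f-\phi\int_0^Ln\phi f\,dz$. The eigenvalue $c^2$ is simple by \eqref{mode}, and it is the largest eigenvalue of a compact self-adjoint problem. Thus, for some $c_0>0$,
\begin{equation}\label{gap}
\int\rb f_z^2-c^{-2}\int nf^2\ge c_0\|f^\perp\|_{L^2_xH^1_z}^2 .
\end{equation}
Define $K:Y\to Y$ by $\bar\fa(Kf,q)=\fd(f,q)$. The following inequality is the positivity of the energy flux.

\begin{lemma}\label{LEM:flux}
Uniformly in $H$, we have
\[
\bar\fa(f,f)-c^{-2}\int n\,|(1-K)f|^2\gtrsim\|f_x\|_{L^2}^2+\|f^\perp\|_{L^2_xH^1_z}^2,\qquad f\in Y .
\]
\end{lemma}

\begin{proof}
By \eqref{Lam}, we have $0\le\fd(f,f)\le\bar\fa(f,f)-\int\rb f_z^2$. Hence, $K$ is self-adjoint with respect to $\bar\fa$ and $0\le K\le1$. For $F=(1-K)f$, it follows that
\[
\int\rb F_z^2\le\bar\fa((1-K)F,F)=\bar\fa((1-K)^3f,f)\le\bar\fa(f,f)-\fd(f,f).
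\]
By \eqref{gap}, the left-hand side in the lemma is thus at least $\fd(f,f)+c_0\|F^\perp\|^2_{L^2_xH^1_z}$. It remains to note that $\fd(f,f)\gtrsim\|f_x\|_{L^2}^2$, that $\fd(f,f)\ge\bar\fa(Kf,Kf)$, and that $f^\perp=F^\perp+(Kf)^\perp$.
\end{proof}

For $j\ge1$, let $\BB^j$ be the space of pairs $(\s,\zeta)\in H^j(0,L)^2$ with $\supp\s\subset I_1$ and $\supp\zeta\subset I_6$. Let $\psi_0(\s)$ be the solution to $(\rb\psi_0')'=\s$ with $\psi_0(0)=\psi_0'(L)=0$. Set
\[
\cC(\s,\zeta)=(-n\zeta,\kappa\psi_0(\s)),\qquad
\ell(\s,\zeta)=\frac12\int_0^L(c\s+n\zeta)\phi\,dz,\qquad \Pi=1-e\ell .
\]

\begin{lemma}\label{LEM:C}
We have $(c+\cC)e=0$, $\ell\circ(c+\cC)=0$, and $\ell e=1$. The operator $c+\cC$ is invertible on $\BB^j\cap\ker\ell$. Moreover, $\|e^{is\cC}\|_{\BB^j\to\BB^j}\les_j\jb{s}^{2j}$ for $s\in\R$.
\end{lemma}

\begin{proof}
The three identities follow from \eqref{mode}; note that $\psi_0(c^{-1}n\phi)=-c\phi$. Since $\cC^2$ is compact, $c+\cC$ is Fredholm of index zero. If $(\s,\zeta)$ is in its kernel, then $\psi_0(\s)$ solves the equation in \eqref{mode} and vanishes at $0$, so the kernel is spanned by $e$. Hence, the range is $\ker\ell$, and the invertibility follows from $\ell e=1$.

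Along the flow $\dd_s\s=-in\zeta$, $\dd_s\zeta=i\kappa\psi_0$, the quantity $\int(\rb|\psi_0'|^2+n|\zeta|^2)dz$ is conserved, so $\psi_0$ is bounded in $H^1$. If $\psi_0=O(\jb s^{a})$ in $H^r$ with $r\le j$, two integrations in $s$ give $(\s,\zeta)=O(\jb s^{a+2})$ in $H^r$, and thus $\psi_0=O(\jb s^{a+2})$ in $H^{r+1}$. We conclude by induction on $r$.
\end{proof}

\subsection{On the limiting equation}
It is known \cite{ABFS,Ior} that, for $0<\dl\le\infty$ and data in $H^\infty(\R)$, \eqref{ILW} has a unique global solution $A\in C^\infty(\R;H^\infty(\R))$. We also need spatial decay, which is due to \cite{Ior} for BO.

\begin{lemma}\label{LEM:decay}
For Schwartz data, we have $|A|+|\dd_XA|\les\jb X^{-2}$ on $[0,T]\times\R$.
\end{lemma}

\begin{proof}
The dispersion symbol $P(\xi)=\beta\xi\Lambda_\dl(\xi)$ has a Lipschitz derivative. Let $p_h=h^{-1}(e^{ihX}-1)$, $0<h\le1$. Then $[P(D),p_h]=e^{ihX}P_h(D)$ and $[[P(D),p_h],p_h]=e^{2ihX}P_{hh}(D)$, where the difference quotients satisfy $|P_h|\les\jb\xi$ and $|P_{hh}|\les1$. For $r=1,2$, the function $B_r=p_h^rA$ solves
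\[
\dd_\tau B_r=iP(D)B_r-\mu A\dd_XB_r+F_r,\qquad F_r=i[p_h^r,P(D)]A+\mu(p_h^r)'A^2 .
\]
By the commutator identities, $\|F_1\|_{H^j}\les_j1$ and $\|F_2\|_{H^j}\les_j1+\|B_1\|_{H^{j+1}}$. The energy estimate bounds $B_1$, and then $B_2$, in every $H^j$, uniformly in $h$. Letting $h\to0$, we find that $X^2A$ is bounded in every $H^j$.
\end{proof}

\section{Low frequency dynamics}

In this section, functions depend on $(\tau,X,z)\in[-1,T]\times S$, and $J$ is taken in $(X,z)$. We write $f=O(\eps^p)$ if every derivative $\dd_{\tau,X,z}^\gamma f$ is bounded by $C_\gamma\eps^p$ in $L^\infty_\tau L^2_{X,z}$. All pairs $W=(\s,\zeta)$ satisfy the support conditions of $\BB^j$.

We call an $\eps$-dependent map $G$ \emph{regular} if, whenever $W,\widetilde W=O(1)$ and $W-\widetilde W=O(\eps^p)$, we have $G(W)=O(1)$ and $G(W)-G(\widetilde W)=O(\eps^p)$. Sums, products, and derivatives of regular maps are regular. So is $W\mapsto\zeta F(z,\eps\zeta)$ for smooth $F$. We call a map \emph{quadratic} if each of its components is a finite sum of products of two regular maps.

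\subsection{Long wave expansion}

\begin{lemma}\label{LEM:exp}
Let $U=\eps W(\eps^2t,\eps(x-ct),z)$. In the variables $(\tau,X,z)$, we have $\eps^{-1}\Psi(U)=\psi_0(\s)+\eps\cdot(\text{regular})$, and \eqref{sys}, divided by $\eps^2$, reads
\begin{equation}\label{scaled}
\eps\dd_\tau W-\dd_X(c+\cC)W=\eps\cF_\eps(W),\qquad \cF_\eps=\dd_X\cG_\eps+\cQ_\eps .
\end{equation}
Here, $\cG_\eps=\cG_0+\eps\cdot(\text{regular})$ and $\cQ_\eps=\cQ_0+\eps\cdot(\text{quadratic})$. The maps $\cG_0$ and $\cQ_0$ are independent of $\eps$ and polynomial of degree two, $\cG_0$ is regular, and $\cQ_0$ is quadratic. For a scalar function $v(\tau,X)$, we have
\begin{equation}\label{coef}
\cQ_0(ve)=\dd_X(v^2)\big(\tfrac12n'\phi^2,0\big),\qquad \ell\cF_0(ve)=-\mu v\dd_Xv+\beta\Lambda_\dl\dd_Xv ,
\end{equation}
where $\cF_0=\dd_X\cG_0+\cQ_0$.
\end{lemma}

\begin{proof}
Let $\rho=\rb(z-\eps\zeta)$. The function $\psi=\eps^{-1}\Psi(U)$ solves
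\begin{equation}\label{ell2}
\dd_z(\rho\psi_z)+\eps^2\dd_X(\rho\psi_X)=f,\qquad \psi|_{z=0}=0,\qquad
(\psi_z+\eps\Lambda_{\dl-\eps L}\psi)|_{z=L}=b
\end{equation}
with $f=\s$ and $b=0$. We claim that, if $W=O(1)$ and $f,b=O(\eps^p)$, then the solution to \eqref{ell2} is $O(\eps^p)$. Indeed, testing with $\psi$ gives $\|\psi_z\|_{L^2}+\eps\|\psi_X\|_{L^2}\les\|f\|_{L^2}+\|b\|_{L^2}$. Derivatives in $(\tau,X)$ are estimated in the same way by induction, since the commutators are in divergence form and vanish near $z=L$. Derivatives in $z$ are then read off from the equation. Applying the claim to differences, we see that $\psi$ is a regular map of $W$ whenever $f$ and $b$ are.

Define $\psi_1$ by
\begin{equation}\label{psi1}
\rb\,\dd_z\psi_1=\rb'\zeta\,\dd_z\psi_0-\rho_\infty\Lambda_\dl\psi_0|_{z=L},\qquad \psi_1|_{z=0}=0 .
\end{equation}
The symbol of $\Lambda_{\dl-\eps L}-\Lambda_\dl$ is bounded by $C\eps$. Hence, $\eps^{-2}(\psi-\psi_0-\eps\psi_1)$ solves \eqref{ell2} with regular $f$ and $b$, and is therefore regular.

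Set $\mathcal K=\frac12(\psi_z^2+\eps^2\psi_X^2)$. Substitution in \eqref{sys} gives \eqref{scaled} with
\begin{align*}
\cG_\eps&=\Big(\frac{\eps n\zeta-g(\rho-\rb)}{\eps^2}-\rb'\mathcal K,\ \kappa\frac{\psi-\psi_0}\eps\Big),&
\cQ_\eps&=\big(J(\rho-\rb,\mathcal K)-J(\kappa\psi,\s),\,-J(\kappa\psi,\zeta)\big).
\end{align*}
The stated expansions hold with
\[
\cG_0=\big(\tfrac12n'\zeta^2-\tfrac12\rb'(\dd_z\psi_0)^2,\ \kappa\psi_1\big),\qquad
\cQ_0=-\big(J(\kappa\psi_0,\s),J(\kappa\psi_0,\zeta)\big).
\]
Note that, for $W=O(1)$ and small $\eps$, $\cF_\eps(W)$ satisfies the support conditions of $\BB^j$.

Now let $W=ve$, so that $\psi_0=-cv\phi$. The formula for $\cQ_0$ is immediate. By \eqref{mode} and \eqref{psi1}, we have
\[
\int n\phi\psi_1dz=c^2\int\rb\phi'\dd_z\psi_1dz=c^3\rho_\infty\phi(L)^2\Lambda_\dl v-c^3v^2\int\rb'\phi(\phi')^2dz .
\]
Therefore,
\[
\ell\cF_0(ve)=\beta\Lambda_\dl\dd_Xv+v\dd_Xv\Big(c\int n'\phi^3dz-\frac{3c^3}2\int\rb'\phi(\phi')^2dz\Big).
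\]
Since $(\rb(\phi')^2)'=-2c^{-2}n\phi\phi'-\rb'(\phi')^2$, integration by parts gives
$\int\rb(\phi')^3=-\frac2{3c^2}\int n'\phi^3+\int\rb'\phi(\phi')^2$. Thus, the last parenthesis equals $-\mu$.
\end{proof}

\subsection{A linear estimate}
Fix a smooth function $\vartheta(\tau)$ which vanishes near $-1$ and equals $1$ on $[0,T]$. Define
\[
\cP F(\tau)=\frac1\eps\int_{-1}^\tau e^{\eps^{-1}(\tau-\tau')\dd_X(c+\cC)}\vartheta(\tau')\Pi F(\tau')\,d\tau' .
\]
Then, $\ell\cP F=0$, and $(\eps\dd_\tau-\dd_X(c+\cC))\cP F=\Pi F$ on $[0,T]$.

\begin{lemma}\label{LEM:P}
Let $F=\dd_XF_1+F_2$ satisfy the support conditions of $\BB^j$. Suppose that $F_1=O(\eps^p)$ and that each component of $F_2$ is a finite sum of products of an $O(\eps^q)$ function and an $O(1)$ function. Then, $\cP F=O(\eps^p+\eps^{q-\frac12})$.
\end{lemma}

\begin{proof}
Take the Fourier transform in $X$. Let $G=\vartheta\Pi\widehat F(\,\cdot\,,\xi)$, and let $B=i\xi(c+\cC)$ act on $\BB^j\cap\ker\ell$. We claim that
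\begin{equation}\label{P1}
\|\widehat{\cP F}(\tau,\xi)\|_{\BB^j}\les_j\frac1{|\xi|+\eps}\sum_{r\le2j+1}\sup_{\tau'}\|\dd_\tau^rG(\tau')\|_{\BB^j}.
\end{equation}
For $|\xi|\le\eps$, the exponential is bounded and \eqref{P1} is immediate. For $|\xi|>\eps$, we integrate by parts $N=2j+1$ times:
\[
\widehat{\cP F}=-\sum_{r<N}\eps^rB^{-r-1}\dd_\tau^rG+\eps^{N-1}B^{-N}\int_{-1}^\tau e^{(\tau-\tau')B/\eps}\dd_\tau^NG(\tau')\,d\tau' .
\]
By Lemma \ref{LEM:C}, the operators in the sum have norm $\les|\xi|^{-1}$, and the operator in the last term has norm $\les\eps^{-1}(\eps/|\xi|)^N(|\xi|/\eps)^{2j}=|\xi|^{-1}$. This proves \eqref{P1}.

We bound the supremum in \eqref{P1} by the $W^{1,1}_\tau$-norm and take the $L^2_\xi$-norm. For $\dd_XF_1$, we use $|\xi|/(|\xi|+\eps)\le1$. By the Cauchy-Schwarz inequality, all derivatives of $F_2$ are bounded by $C\eps^q$ in $L^1_XH^j_z$, and hence so are their Fourier transforms in $L^\infty_\xi H^j_z$. For this term, we use $\|(|\xi|+\eps)^{-1}\|_{L^2_\xi}\les\eps^{-1/2}$. Lastly, derivatives in $\tau$ and $X$ fall on $\vartheta F$, since $\vartheta$ vanishes near $-1$.
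\end{proof}

\subsection{Proof of Theorem \ref{THM:1}\,(i)}
Write $W=(A+a)e+W^\perp$ with $\ell W^\perp=0$, and let $\cM a=\beta\Lambda_\dl\dd_Xa-\mu\dd_X(Aa)$. By \eqref{ILW}, \eqref{coef}, and Lemma \ref{LEM:C}, the equation \eqref{scaled} is equivalent to
\[
(\eps\dd_\tau-\dd_X(c+\cC))W^\perp=\eps\Pi\cF_\eps(W),\qquad \dd_\tau a-\cM a=\cH(a,W^\perp),
\]
where
\[
\cH(a,W^\perp)=\ell\big[\cF_\eps(W)-\cF_0(W)\big]+\ell\big[\cF_0(W)-\cF_0((A+a)e)\big]-\mu a\dd_Xa .
\]
Suppose that $a$ and $W^\perp$ are $O(\eps)$. Since $\cF_0$ is a polynomial of degree two, we have $\cH=O(\eps)$. Moreover, changing $a$ by $O(\eps^p)$ and $W^\perp$ by $O(\eps^q)$, with $p,q\ge1$, changes $\cH$ by $O(\eps^{p+1}+\eps^q)$. We also note that, by the standard energy estimate, the solution to $\dd_\tau a-\cM a=f$, $a(0)=0$, is $O(\eps^p)$ if $f$ is.

Starting from $a_0=0$ and $W_0^\perp=0$, we set $W_i=(A+a_i)e+W_i^\perp$ and define
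\[
W_{i+1}^\perp=\eps\cP\cF_\eps(W_i),\qquad
\dd_\tau a_{i+1}-\cM a_{i+1}=\cH(a_i,W_{i+1}^\perp),\quad a_{i+1}(0)=0 .
\]
We claim that
\begin{equation}\label{iter}
W_{i+1}-W_i=O(\eps^{1+\frac i2}).
\end{equation}
By \eqref{coef}, $\cQ_0(Ae)$ is an exact derivative. Hence, Lemma \ref{LEM:P} applies to $\cF_\eps(Ae)$ with $p=0$ and $q=1$. This gives $W_1^\perp=O(\eps)$ and then $a_1=O(\eps)$, which is \eqref{iter} for $i=0$. Suppose that \eqref{iter} holds up to $i-1$. Then, Lemma \ref{LEM:P} applies to $\cF_\eps(W_i)-\cF_\eps(W_{i-1})$ with $p=q=\frac{i+1}2$, and gives $W^\perp_{i+1}-W^\perp_i=O(\eps^{1+\frac i2})$. The same bound for $a_{i+1}-a_i$ follows from the property of $\cH$. This proves \eqref{iter}.

On $[0,T]$, the iterate $W_N$ solves \eqref{scaled} up to the error
\[
\eps\Pi\big[\cF_\eps(W_{N-1})-\cF_\eps(W_N)\big]+\eps\big[\cH(a_{N-1},W_N^\perp)-\cH(a_N,W_N^\perp)\big]e=O(\eps^{\frac{N+3}2}).
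\]
We take $N=52$ and set $U^\low=\eps W_N(\eps^2t,\eps(x-ct),z)$. In the original variables, the error is multiplied by $\eps^2$ and $L^2$-norms by $\eps^{-1/2}$. Hence, $\|R\|_\ZZ\les\eps^{29}$. Moreover, with $\Psi^\low=\Psi(U^\low)$, we have
\begin{equation}\label{low}
(\Psi^\low,\s^\low,\zeta^\low)=\eps\alpha\,(-c\phi,c^{-1}n\phi,\kappa\phi)+\eps^2G\big(\eps^2t,\eps(x-ct),z\big)
\end{equation}
on $S$, for some $G=O(1)$. This proves Theorem \ref{THM:1}\,(i).

\section{Stability of the residual dynamics}

\subsection{Proof of Theorem \ref{THM:1}\,(ii) and (iii)}
Let $U$ be the solution given by Lemma \ref{LEM:LWP}. We write
\[
U^\res=V=(\omega,\eta),\qquad \psi=\Psi-\Psi^\low,\qquad \vv=\nabla^\perp\psi,\qquad \varrho=\rho-\rho^\low,\qquad y=z-\zeta .
\]
We also set $\|V\|=\|V\|_\ZZ$, $\|R\|=\|R\|_\ZZ$, and $\|V\|_*=\|\omega\|_{H^1}+\|\eta\|_{H^2}$. We work on an interval $[0,T']\subset[0,T\eps^{-2}]$ on which
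\begin{equation}\label{boot}
\|V(t)\|\le\eps^6 .
\end{equation}
The second part of Lemma \ref{LEM:LWP} applies on this interval. From now on, $O(\cdot)$ has its usual meaning. By \eqref{low}, \eqref{ell}, and \eqref{boot}, we have on $S$:
\begin{equation}\label{size}
\begin{gathered}
\uu,\ \uu^\low=\eps(c\alpha\phi',0)+O(\eps^2)\quad\text{in }W^{1,\infty},\\
|\rho-\rb|+|n(y)-n(z)|\les\eps,\qquad |\rho_x|+|\rho_t|\les\eps^2 .
\end{gathered}
\end{equation}
Furthermore, all derivatives of $\Psi^\low$ and $\zeta^\low$ are $O(\eps)$, and those involving $\dd_x$ or $\dd_t$ are $O(\eps^2)$.

Let $X=\eps(x-ct)$. Given a large constant $\lambda$, to be chosen independently of $\eps$, we set
\[
\theta=e^{\lambda\arctan X},\qquad m=\sqrt{\theta_x}=(\lambda\eps\theta)^{1/2}\jb X^{-1},\qquad w=n(y)+\eps^4 .
\]
Implicit constants may now depend on $\lambda$, whereas the constants $C_1,C_2,\dots$ do not. We have $\theta\sim1$, $\theta_t=-cm^2$, $|m|\les\eps^{1/2}$, and
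\begin{equation}\label{wt}
\|\theta_x\|_\cW+\|(\sqrt\theta)_x\|_\cW\les\eps,\qquad \|\theta_{xx}\|_\cW\les\eps^2,\qquad \|m_x\|_\cW\les\eps^{3/2}.
\end{equation}
Both $\rho$ and $w$ are transported by $\uu_\kappa=\nabla^\perp(\kappa\Psi)$. Define
\begin{align*}
E_0&=\frac12\fa_\rho(\psi,\theta\psi)+\frac12\int\frac{\theta w\,\eta^2}{1-\dd_z\zeta^\low},\\
E_3&=\int\theta e_3,\qquad e_3=\sum_{|\gamma|=2}\big(\rho^{-1}|\dd^\gamma\omega|^2+w|\nabla\dd^\gamma\eta|^2\big).
\end{align*}
By \eqref{comm3} with $p=\sqrt\theta$, we have $E_0\sim\|\psi\|_{H^1}^2+\int w\eta^2$ for small $\eps$.

\begin{lemma}\label{LEM:E0}
For $\lambda$ large and then $\eps$ small, we have $\frac d{dt}E_0\les\eps^2E_0+\|R\|E_0^{1/2}$.
\end{lemma}

\begin{lemma}\label{LEM:E3}
For $\lambda$ large and then $\eps$ small, we have
$\frac d{dt}E_3\les\eps^2E_3+\|V\|\big(\|V\|_*+\|V\|^2+\|R\|\big)$.
\end{lemma}

We first conclude the proof of the theorem, assuming these lemmas. Since $w\ge\eps^4$ and
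\begin{equation}\label{om}
\omega=\dv(\rho\nabla\psi+\varrho\nabla\Psi^\low),
\end{equation}
we have
\[
\|\omega\|_{H^{-1}(\R^2)}+\|\eta\|_{L^2}\les\eps^{-2}E_0^{1/2},\qquad \|V\|^2\les\eps^{-4}(E_0+E_3).
\]
By interpolation and Young's inequality,
\[
\|V\|\|V\|_*\les\|V\|^{5/3}(\eps^{-2}E_0^{1/2})^{1/3}\les\eps^6\|V\|^2+\eps^{-34}E_0 .
\]
Set $E=E_0+\eps^{36}E_3$, so that $\|V\|\les\eps^{-20}E^{1/2}$. The two lemmas and \eqref{boot} give
$\frac d{dt}E\les\eps^2E+\|R\|E^{1/2}$, while $E(0)\les\|V(0)\|^2$ by \eqref{ell}. Gronwall's inequality yields
\[
\|V(t)\|\les\eps^{-20}\Big(\|V(0)\|+\eps^{-2}\sup_t\|R\|\Big)\les\eps^7
\]
on $[0,T']$. This improves \eqref{boot} for small $\eps$. Theorem \ref{THM:1}\,(ii) follows by a continuity argument, Lemma \ref{LEM:LWP}, and \eqref{ell}.

On $S$, the estimates in Theorem \ref{THM:1}\,(iii) follow from \eqref{low}, \eqref{ell}, and (ii). For $z\ge L$, we have $\rho=\rho_\infty$ and $\phi'=0$, and $\|\vv\|_{L^\infty(\Omega)}\les\eps^7$ by \eqref{ell}. Finally, the Fourier representation of the harmonic extension, \eqref{Lam}, and \eqref{low} give
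\[
\sup_{z\ge L}\|\nabla\Psi^\low\|_{L^\infty_x}\les\big\|(|k|+(H-L)^{-1})\widehat{\Psi^\low}(k,L)\big\|_{L^1_k}\les\eps^2 .
\]
This proves Theorem \ref{THM:1}\,(iii).

\subsection{Estimate at the energy level}

\begin{proof}[Proof of Lemma \ref{LEM:E0}]
We write $\simeq$ for equality up to $O(\eps^2E_0+\|R\|E_0^{1/2})$, and we set $f=m\psi$. Note that $\|f\|_{H^1}^2\les\eps E_0$.

\medskip\noindent
$\bullet$ {\bf Step 1:} The equation for $\psi$.
By \eqref{curl}, the quantity $\curl(\rho(\dd_t\uu+\uu\cdot\nabla\uu))+g\rho_x$ vanishes for $U$ and is $O(\|R\|)$ in $L^2$ for $U^\low$. For both, $\curl(\rho\uu\cdot\nabla\uu)$ is supported in $S_4$, since the flow is homogeneous and irrotational elsewhere. Testing with $q\in Y$, we obtain
\[
\fa_\rho(\Psi_t,q)+\int\rho(\uu\cdot\nabla\uu)\cdot\nabla^\perp(\kappa q)=-g\int(\rho-\rb)q_x,
\]
and the same identity for $U^\low$ up to $O(\|R\|\|q\|_{L^2})$. By Taylor's formula and \eqref{boot}, we have $\|g\varrho-n(y)\eta\|_{L^2}\les\eps^4E_0^{1/2}$. Moreover, $\nabla\Psi^\low_t$ and $\uu^\low\cdot\nabla\uu^\low$ are $O(\eps^2)$. Subtracting the two identities, we get
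\begin{equation}\label{weak}
\fa_\rho(\psi_t,q)=-\fb(q)-\int n(y)\eta\,q_x+O\big((\eps^2E_0^{1/2}+\|R\|)\|q\|_{H^1}\big),
\end{equation}
where
\[
\fb(q)=\int\rho(\uu\cdot\nabla\vv+\vv\cdot\nabla\uu^\low)\cdot\nabla^\perp(\kappa q).
\]
Integration by parts and \eqref{size} give
\begin{equation}\label{b1}
|\fb(q)|\les\eps\|\psi\|_{H^1}\|q\|_{H^2(S_6)}.
\end{equation}

\medskip\noindent
$\bullet$ {\bf Step 2:} The energy identity.
Define $\chi\in Y$ by $\fa_\rho(\chi,q)=\fa_\rho(\psi,\theta q)-\fa_\rho(\theta\psi,q)$, that is,
\begin{equation}\label{chi}
\fa_\rho(\chi,q)=\int\big(2\rho\theta_x\psi_x+(\rho\theta_x)_x\psi\big)q+\rho_\infty\jb{[\theta,\Lambda(D)]\psi,q}_L .
\end{equation}
By \eqref{comm1}, \eqref{wt}, and interior regularity, $\|\chi\|_{H^1}+\|\chi\|_{H^2(S_6)}\les\eps\|\psi\|_{H^1}$. Since $\rho_t=O(\eps^2)$, we have
\[
\frac d{dt}\frac12\fa_\rho(\psi,\theta\psi)\simeq\fa_\rho\big(\psi_t,\theta\psi+\tfrac12\chi\big)-\frac c2\fa_\rho(\psi,m^2\psi).
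\]
By \eqref{comm3} and \eqref{size}, $\fa_\rho(\psi,m^2\psi)\simeq\bar\fa(f,f)$. By \eqref{b1}, $\fb(\chi)\simeq0$.

Next, $\eta$ satisfies
\begin{equation}\label{eta}
(\dd_t+\uu_\kappa\cdot\nabla)\eta=\kappa\psi_x(1-\dd_z\zeta^\low)+(\kappa\psi)_z\dd_x\zeta^\low-R_2 ,
\end{equation}
where $R=(R_1,R_2)$. The quantities $\uu_\kappa\cdot\nabla\theta$, $(\dd_t+\uu_\kappa\cdot\nabla)\dd_z\zeta^\low$, and $\dd_x\zeta^\low$ are $O(\eps^2)$. Also, $\kappa w=n(y)+\eps^4\kappa$ and $\eps^4\le\eps^2\sqrt w$. Hence,
\[
\frac d{dt}\frac12\int\frac{\theta w\eta^2}{1-\dd_z\zeta^\low}\simeq\int\theta n(y)\eta\psi_x-\frac c2\int w(m\eta)^2 .
\]
We add the two identities and use \eqref{weak}. The terms $\int\theta n(y)\eta\psi_x$ cancel, and we are left with
\begin{equation}\label{E0a}
\frac d{dt}E_0\simeq-\frac c2\bar\fa(f,f)-\frac c2\int w(m\eta)^2-\int n(y)\eta\big(mf+\tfrac12\chi_x\big)-\fb(\theta\psi).
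\end{equation}

\medskip\noindent
$\bullet$ {\bf Step 3:} The flux.
We claim that
\begin{equation}\label{chi2}
\|\tfrac12\chi_x+mKf\|_{L^2}\les\eps^2\|\psi\|_{H^1}.
\end{equation}
Let $\bar\chi\in Y$ solve \eqref{chi} with $\rho$ replaced by $\rb$ and with the term $(\rho\theta_x)_x\psi$ dropped. Then, $\|\chi-\bar\chi\|_{H^1}\les\eps^2\|\psi\|_{H^1}$ by \eqref{size}. The form $\bar\fa$ is invariant under translations in $x$. Thus, $\bar\chi_x\in Y$, and \eqref{comm2} and \eqref{wt} give
\begin{align*}
\bar\fa(\bar\chi_x,q)&=-2\int\rb\,\theta_x\psi_xq_x+\rho_\infty\jb{\dd_x[\theta,\Lambda(D)]\psi,q}_L\\
&=-2\fd(mf,q)+O(\eps^2\|\psi\|_{H^1}\|q\|_{H^1}).
\end{align*}
On the other hand, applying \eqref{comm3} twice, we have
\[
\fd(mf,q)=\bar\fa(mKf,q)+O(\eps^{3/2}\|f\|_{H^1}\|q\|_{H^1}).
\]
This proves \eqref{chi2}.

By \eqref{chi2}, the third term in \eqref{E0a} is $\simeq-\int n(y)(m\eta)(1-K)f$, which is at most
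\[
\frac c2\int w(m\eta)^2+\frac1{2c}\int n(y)|(1-K)f|^2 .
\]
In the last integral, $n(y)$ can be replaced by $n(z)$ up to $O(\eps^2E_0)$. Lemma \ref{LEM:flux} then yields
\begin{equation}\label{E0b}
\frac d{dt}E_0\le-\frac1{C_1}\Big(\|f_x\|_{L^2}^2+\|f^\perp\|_{L^2_xH^1_z}^2\Big)-\fb(\theta\psi)+O(\eps^2E_0+\|R\|E_0^{1/2}).
\end{equation}

\medskip\noindent
$\bullet$ {\bf Step 4:} The shear.
Write $\nabla^\perp(\kappa\theta\psi)=\kappa\theta\vv+\psi\nabla^\perp(\kappa\theta)$. Using \eqref{size}, $\dv\uu=0$, and $\supp\phi''\subset I_0$, we find
\begin{align*}
\int\rho\kappa\theta(\uu\cdot\nabla\vv)\cdot\vv&=-\frac12\int|\vv|^2\uu\cdot\nabla(\rho\kappa\theta)\simeq0,\\
\int\rho\psi(\uu\cdot\nabla\vv)\cdot\nabla^\perp(\kappa\theta)&\simeq-\int\rho(\uu\cdot\nabla\psi)\,\vv\cdot\nabla^\perp(\kappa\theta)\simeq-\eps c\int\theta\alpha\rb\,\kappa'\phi'\psi_x\psi_z,\\
\int\rho(\vv\cdot\nabla\uu^\low)\cdot\nabla^\perp(\kappa\theta\psi)&\simeq-\eps c\int\theta\alpha\rb\,\kappa\phi''\psi_x\psi_z .
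\end{align*}
Set $h(z)=-c\rb(\kappa\phi')'$ and $b=\eps\theta\alpha/m^2=\lambda^{-1}\jb X^2\alpha$. Then, $\fb(\theta\psi)\simeq\int bh\,f_xf_z$. By Lemma \ref{LEM:decay}, we have $|b|\le C_2/\lambda$ and $|b_x|\les\eps$.

Write $f=f_1(x)\phi+f^\perp$, so that
\[
f_xf_z=f_xf_z^\perp+\tfrac12\phi\phi'\dd_x(f_1^2)+\phi'f_1f^\perp_x .
\]
We integrate by parts in $x$ in the last two terms. The terms containing $b_x$ are $O(\eps\|f\|_{L^2}^2)=O(\eps^2E_0)$. Since $\|\dd_xf_1\|_{L^2}\le C_3\|f_x\|_{L^2}$, we obtain
\[
|\fb(\theta\psi)|\le\frac{C_4}\lambda\|f_x\|_{L^2}\|f^\perp\|_{L^2_xH^1_z}+O(\eps^2E_0).
\]
For $\lambda\ge C_1C_4$, the first term is absorbed in \eqref{E0b}, and the lemma follows.
\end{proof}

\subsection{Estimate of the highest derivatives}

\begin{proof}[Proof of Lemma \ref{LEM:E3}]
Let $\nu=\eps\jb X^{-2}+\eps^2$. By \eqref{low} and Lemma \ref{LEM:decay}, we have
\begin{equation}\label{nu}
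|\nabla\Psi^\low|+|\nabla\zeta^\low|+|\nabla^2(\kappa\Psi^\low)|\le C_5\nu\qquad\text{on }S .
\end{equation}
In this proof, $\equiv$ means equality up to a term bounded in $L^2$ by $C(\|V\|_*+\|V\|^2+\|R\|)$. The constants in the pointwise $O(\cdot)$ bounds below are independent of $\lambda$.

By \eqref{ell}, we have $\|\psi\|_{H^3}\les\|V\|_*$ and $\|\psi\|_{H^4}\les\|V\|$. Thus, derivatives of $\omega$, $\eta$, and $\psi$ of order at most $1$, $2$, and $3$, respectively, are $\equiv0$. Since $g\varrho=n(z-\zeta^\low)\eta$ up to $O(\|V\|^2)$ in $H^3$, derivatives of $\varrho$ of order at most $2$ are $\equiv0$, and
\begin{equation}\label{rho3}
g\nabla^3\varrho\equiv n(y)\nabla^3\eta .
\end{equation}

Let $\Theta^\low=gz-\frac12|\nabla\Psi^\low|^2$, and note that $\nabla\Theta^\low=(0,g)+O(\eps^2)$. Up to $O(\|V\|^2+\|R\|)$ in $H^2$, we have
\begin{equation}\label{omeq}
(\dd_t+\uu_\kappa\cdot\nabla)\omega=-J(\kappa\psi,\s^\low)-J(\varrho,\Theta^\low)+J(\rho^\low,\nabla\Psi^\low\cdot\nabla\psi).
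\end{equation}
Fix $|\gamma|=2$ and set $\Sigma=\dd^\gamma\omega$, $Z=\dd^\gamma\eta$, and $\Phi=\dd^\gamma\psi$. We apply $\dd^\gamma$ to \eqref{omeq} and \eqref{om}, and $\nabla\dd^\gamma$ to \eqref{eta}. In the commutators with $\uu_\kappa\cdot\nabla$, the contribution of $\nabla^\perp(\kappa\psi)\in H^3$ is $O(\|V\|^2)$ in $L^2$, by the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$. From \eqref{nu} and \eqref{rho3}, we obtain
\begin{align}
(\dd_t+\uu_\kappa\cdot\nabla)\Sigma&\equiv-n(y)Z_x+O\big(\nu(|\nabla^2\omega|+n(y)|\nabla^3\eta|+\mathbf 1_{S_6}|\nabla^4\psi|)\big),\label{t1}\\
(\dd_t+\uu_\kappa\cdot\nabla)\nabla Z&\equiv\kappa\nabla\Phi_x+O\big(\nu(|\nabla^3\eta|+\mathbf 1_{S_6}|\nabla^4\psi|)\big),\label{t2}\\
\rho\Delta\Phi&\equiv\Sigma+O\big(\nu\,n(y)|\nabla^3\eta|\big).\label{t3}
\end{align}
The term $R$ does not appear in \eqref{t3}.

The equations \eqref{t1} and \eqref{t2} are transport equations in $L^2$ with a Lipschitz divergence-free velocity. Integration along the flow therefore justifies pairing them with $\theta\rho^{-1}\Sigma$ and $\theta w\nabla Z$. Since $\kappa w=n(y)+\eps^4\kappa$, the principal terms contribute
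\[
\int\theta n(y)Z_x(\Delta\Phi-\rho^{-1}\Sigma)+\int\theta n(y)J(\Phi_z,Z)+\eps^4\int\theta\kappa\nabla Z\cdot\nabla\Phi_x .
\]
The first integral is estimated by \eqref{t3}. The second one equals $\int\Phi_zJ(Z,\theta n(y))$ and is thus $\les\|V\|_*\|V\|$. In the third one, we use $\eps^4\le\nu\sqrt w$. Recalling that $\theta_t=-c\lambda\eps\jb X^{-2}\theta$ and $|\uu_\kappa\cdot\nabla\theta|\les\eps^2$, we arrive at
\begin{equation}\label{E3a}
\begin{split}
\frac d{dt}E_3\le{}&-c\lambda\eps\int\theta\jb X^{-2}e_3+C_6\int\theta\nu\big(e_3+\mathbf 1_{S_6}|\nabla^4\psi|^2\big)\\
&+C\eps^2E_3+C\|V\|\big(\|V\|_*+\|V\|^2+\|R\|\big).
\end{split}
\end{equation}

It remains to estimate $\nabla^4\psi$. Let $p=\kappa_1(z)\sqrt{\theta\nu}$, where $\kappa_1\in C_c^\infty((0,L))$ equals $1$ on $I_6$. The derivatives of $p$ are bounded, and $\|\nabla^2(p\Phi)\|_{L^2}=\|\Delta(p\Phi)\|_{L^2}$. Commutators with $p$ involve at most three derivatives of $\psi$. Hence, \eqref{t3} gives
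\[
\int_{S_6}\theta\nu|\nabla^4\psi|^2\le C_7\int\theta\nu e_3+C\big(\|V\|_*+\|V\|^2\big)^2 .
\]
We insert this in \eqref{E3a} and take $\lambda\ge c^{-1}C_6(1+C_7)$. The first term in \eqref{E3a} then absorbs the part $\eps\jb X^{-2}$ of $\nu$, and the part $\eps^2$ contributes $O(\eps^2E_3)$. This proves the lemma and completes the proof of Theorem \ref{THM:1}.
\end{proof}

\end{document}
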